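# Placing Substitutable Products: The Exact Approximation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Placement problem of El Housni and Udwani (2023), a seller assigns products to $m$ display locations, and each customer chooses among the products at a random subset of them. Given an $\alpha$-approximate oracle for cardinality constrained assortment optimization, they obtain a randomized ratio of about $0.44\,\alpha/\ln\rho$, where $\rho\le m$ measures the variation in the number of locations visited. They ask whether the logarithm can be avoided, and whether a deterministic algorithm exists. We answer both questions and determine the best possible ratio. It is $\alpha/\Lambda(\rho)$, where $\Lambda$ is given by an explicit variational formula. Asymptotically this is $\kappa\alpha/\ln\rho$, with $3.5\le\kappa<3.545$. A deterministic algorithm comes arbitrarily close to this ratio for every substitutable choice model. For every $\rho>1$, beating $1/\Lambda(\rho)$ is NP-hard, even under one fixed random utility model with finitely many products. Unless NP $\subseteq$ BPP, the ratio is also optimal for every $\alpha<1$, and $\kappa\alpha/\ln m$ is optimal in terms of $m$. On a line, the threshold is exactly $\alpha/(1+\frac14\ln\rho)$.

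**Keywords:** Product Placement; Assortment Optimization; Approximation Algorithms; Hardness of Approximation

## 1. Introduction

Assortment optimization asks which products a seller should offer. In a store or on a web page, however, a customer sees only part of what is offered. The seller must therefore also decide where each product goes. Good assortment algorithms are known for many choice models, so it is natural to ask how much of their performance survives this second decision.

**Informal model description:** We use the model of El Housni and Udwani (2023). A customer visits a random set of locations, drawn from a browsing distribution, and then chooses among the products found there. A location holds at most one product, and a product may be repeated. The seller maximizes expected revenue.

**Fundamental challenges:** Customers who visit different numbers of locations are best served by different assortments, and these may cannibalize one another. The known algorithm commits to one assortment and scatters it at random, which loses a logarithmic factor. A matching lower bound must show that no efficient use of the browsing distribution does better. Standard reductions do not directly give this, because every product is allowed at every location and every customer follows the same choice model. Nothing forces a placement to respect the intended encoding of a hard problem.

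### 1.1. Main contributions

Let $\rho$ be the ratio of the largest to the smallest number of locations that a customer may visit.

**An improved guarantee.** The main theorem of El Housni and Udwani gives the ratio $(1-1/e)\alpha/\log_2\rho$, up to the conventions in Remark 1. We prove the ratio $\alpha/\Lambda(\rho)$, which is at least as good for every $\rho$ and asymptotically about eight times larger (Theorems 1 and 3). It comes from a short, sharp analysis of their algorithm.

**Optimality among all efficient algorithms.** Our main technical contribution is the matching hardness. Theorem 4 holds for a choice model that is not part of the input, so no stronger oracle for the choice model can help. Theorem 5 covers every $\alpha<1$ and allows $\rho$ to grow with $m$. Theorem 2 gives the threshold on a line in closed form.

**A deterministic algorithm.** El Housni and Udwani derandomize their algorithm for Markov chain choice and leave general models open. Theorem 6 settles the general case.

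### 1.2. Related Literature

**Product framing and display optimization:** For locations on a line, constant factors or approximation schemes are known under extra assumptions. These concern the browsing distribution (Davis et al. 2015, Gallego et al. 2020), the choice model (Aouad and Segev 2021), or the prices (Asadpour et al. 2023). The clairvoyant benchmark that we use, and the revenue bound for a truncated display in Section 3.1, come from Gallego et al. (2020). El Housni and Udwani (2023) show that a nearly logarithmic loss is unavoidable for placements built from a single oracle assortment. That bound does not apply to other algorithms.

**Reductions to assortment optimization:** Feldman et al. (2026) obtain constant factors for inventory selection under general choice by calling an assortment oracle with modified prices. Theorem 4 shows that such calls cannot improve the ratio for Placement.

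**Hardness techniques:** Widely separated prices, under which a cheap product blocks an expensive one, appear in Briest (2008), Chalermsook et al. (2013) and Aouad et al. (2018). We use Label Cover in the agreement form of Feige (1998) and Moshkovitz (2015). Independent random assignment is also the benchmark for constraint satisfaction without negations (Austrin and Håstad 2013). Our new ingredient is a sparse random gadget that makes this benchmark tight within the random utility class, for all browsing lengths at once.

**Outline.** Section 2 defines the model and the function $\Lambda$. Section 3 treats the line, and Section 4 treats general browsing distributions. Technical lemmas are proved in the appendices.

## 2. Model Formulation

**Choice model.** There is a set $N$ of $n$ products with prices $r_i\ge0$. A customer who sees $S\subseteq N$ buys $\phi(i,S)$ units of $i\in S$ in expectation. The revenue is $R(S)=\sum_{i\in S}r_i\phi(i,S)$.

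**Assumption 1 (weak rationality).** $\phi(i,S)\ge\phi(i,T)$ whenever $i\in S\subseteq T$.

Our algorithms need nothing more. Our hard instances are *ranking models*, that is, explicitly listed distributions over preference lists. These are random utility models, so they also satisfy the monotonicity assumption of El Housni and Udwani.

**Placement and objective.** A placement $X$ assigns at most one product to each location in $[m]$. The customer visits a random set $L\subseteq[m]$, independent of $X$, and sees the set $X(L)$ of products placed there. We maximize $\mathcal R(X)=\mathbb E[R(X(L))]$ and call the optimum OPT. Let $j_{\min}$ and $j_{\max}$ be the smallest and largest nonzero values of $|L|$, and let $\rho=j_{\max}/j_{\min}$. In *Placement on a Line*, $L$ is always a prefix of $[m]$.

### 2.1. Oracles

Given $k\in[m]$, an *$\alpha$-oracle* returns a set $S_k^*$ with $|S_k^*|\le k$ and $R(S_k^*)\ge\alpha\max_{|S|\le k}R(S)$. With $\theta_k=\mathbb P(|L|=k)$, we have the clairvoyant bound
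$$\alpha\,\mathrm{OPT}\le\sum_{k\ge1}\theta_kR(S_k^*).\tag{1}$$

Following El Housni and Udwani, we assume that $\mathcal R(X)$ can be evaluated, and we call an algorithm deterministic if it uses no further randomness. Their sampling lemmas replace exact evaluation at an additive cost of $\epsilon\,\mathrm{OPT}$. In our reductions the browsing distribution is listed explicitly. Real parameters are rounded to polynomially many bits, which changes all values negligibly.

### 2.2. The Threshold Function

Let $K(z)=1-e^{-z}$. For a probability measure $\theta$ on $[1,\rho]$, define
$$F_\theta(s)=\int K(x/s)\,d\theta(x),\qquad W(\theta)=\int\frac{d\theta(s)}{F_\theta(s)},\qquad \Lambda(\rho)=\sup_\theta W(\theta).$$
Rescaling the support or the total mass of $\theta$ does not change $W(\theta)$. Also, $W$ is weakly continuous. For $\rho>1$ we may therefore restrict the supremum to finitely supported measures on $[1,\rho)$.

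**Theorem 1.** *For every $\rho\ge1$,*
$$\frac{\ln\rho}{2\sqrt\pi}\le\Lambda(\rho)\le\min\left\{\frac e{e-1}\Big(1+\frac{\ln\rho}4\Big),\ 3.2+\frac{\ln\rho}{3.5}\right\}.$$
*The limit $\kappa=\lim_{\rho\to\infty}\ln\rho/\Lambda(\rho)$ exists, and hence $3.5\le\kappa\le2\sqrt\pi<3.545$.*

**Lemma 1.** *If $K(z)$ is replaced by $\min\{1,z\}$, then $W(\theta)\le1+\frac14\ln\rho$ for every $\theta$.*

Our reductions use a discrete version of these objects. A *profile* on $[1,\rho]$ has levels $j\in[J]$, sizes $x_j\in[1,\rho]$, probabilities $\theta_j$ and values $f_j>0$, such that
$$f_h\sum_j\theta_jK(x_j/x_h)\le1\qquad\text{for all }h.\tag{2}$$
Its *value* is $W=\sum_j\theta_jf_j$, which is at most $\Lambda(\rho)$. For $A\ge1$ and $\beta\in(0,1]$, the profile is *$(A,\beta)$-regular* if
$$f_h\min\{1,x_j/x_h\}\le Af_j\left(\frac{\min\{x_j,x_h\}}{\max\{x_j,x_h\}}\right)^{\beta}\qquad\text{for all }j,h.\tag{3}$$
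A finitely supported $\theta$ gives a profile of value $W(\theta)$ by setting $f_j=1/F_\theta(x_j)$. This profile is $(A,1)$-regular for some $A$. The next lemma keeps the regularity constants bounded as $\rho$ grows.

**Lemma 2.** *For every $\epsilon>0$ there are $A$ and $\beta$ such that, for all large $\rho$, one can efficiently construct an $(A,\beta)$-regular profile on $[1,\rho]$ with $O(\log\rho)$ levels and value at least $(1-\epsilon)\ln\rho/\kappa$.*

These three statements are proved in Appendix A.

## 3. Warm-up: Placement on a Line

**Theorem 2.** *Let $\alpha\in(0,1]$.*

1. *Placement on a Line has a deterministic $\alpha/(1+\frac14\ln\rho)$-approximation.*
2. *For fixed $\rho\ge1$ and $\epsilon>0$, it is NP-hard to achieve $1+\epsilon$ times this ratio on instances with $j_{\max}/j_{\min}\le\rho$. On unrestricted instances, it is NP-hard to achieve $(4+\epsilon)\alpha/\ln m$. Both statements hold for ranking models supplied with an $\alpha$-oracle.*

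### 3.1. Approximation Guarantee

*Proof of Theorem 2, part 1.* For each $s\in[m]$, list $S_s^*$ from the start of the line in decreasing order of $r_i\phi(i,S_s^*)$, and leave the other locations empty. By Assumption 1, a customer who visits $k$ locations yields at least $\min\{1,k/s\}R(S_s^*)$. The best of these placements therefore has revenue
$$\mathrm{ALG}\ge R(S_s^*)\sum_k\theta_k\min\{1,k/s\}\qquad\text{for every }s.$$
Substitute the resulting upper bounds on $R(S_s^*)$ into (1) and apply Lemma 1. ∎

### 3.2. Hardness

We describe choice models through demands. Order the products $1,\dots,n$. A *demand* $(i,D,w)$ has a target $i$, a set $D\subseteq[i-1]$ of blockers, and a weight $w>0$. A set $S$ *meets* the demand if $i\in S$ and $D\cap S=\emptyset$. Given a list of demands, let $Q(S)$ be the total weight that $S$ meets.

**Lemma 3.** *Given a list of demands and $\epsilon>0$, one can construct in polynomial time a ranking model, prices and a number $Z>0$ such that $Q(S)\le ZR(S)\le Q(S)+\epsilon$ for all $S$.*

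*Proof.* Let $t\ge2$ be an integer that exceeds the total weight divided by $\epsilon$, and set $r_i=t^i$. For each demand $(i,D,w)$, create a customer type of probability $wt^{-i}/Z$, where $Z$ normalizes. This type buys the cheapest available product of $D\cup\{i\}$, if there is one. It contributes $w$ to $ZR(S)$ when the demand is met, and at most $w/t$ otherwise. ∎

We may thus measure revenue by $Q$. Write $\operatorname{ind}(\Gamma)$ for the independence number of a graph $\Gamma$.

**Fact 1 (Zuckerman 2007).** *For every $\zeta>0$, given a graph $\Gamma$ and an integer $t\ge|\Gamma|^{1/2}$, it is NP-hard to distinguish $\operatorname{ind}(\Gamma)\ge t$ from $\operatorname{ind}(\Gamma)\le t^\zeta$.*

*Proof of Theorem 2, part 2.* Take $(\Gamma,t)$ from Fact 1 with $\zeta$ small, and set $m=t$. Let $k_0=\lceil m/\rho\rceil$ for the first claim and $k_0=\lceil m^{2\zeta}\rceil$ for the second. Location $x$ is visited with probability
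$$\bar\theta_x=1\quad(x\le k_0),\qquad \bar\theta_x=\sqrt{k_0}\,(\sqrt x-\sqrt{x-1})\quad(x>k_0).$$
This sequence is nonincreasing, and $\mathbb E\min\{|L|,s\}=\sum_{x\le s}\bar\theta_x\le\sqrt{k_0s}$.

Fix $\alpha'$ slightly larger than $\alpha$. The products, in order, are as follows.

- *Decoy classes* $C_1,\dots,C_m$, with $|C_s|=s$. Each product of $C_s$ has a demand of weight $\omega_s=\alpha'/\sqrt{k_0s}$, blocked by all earlier classes.
- *Hidden products* $(x,z)$, for $x\in[m]$ and vertices $z$ of $\Gamma$. Each has a demand of weight $\bar\theta_x/k_0$. It is blocked by all decoys, and by every earlier $(x',z')$ with $x'=x$, $z'=z$, or $z'$ adjacent to $z$.

*The oracle.* Return $C_k$, for which $Q(C_k)=\alpha'\sqrt{k/k_0}$. Consider $S\ne C_k$ with $|S|\le k$. If the first decoy class that $S$ intersects is $C_s$, then
$$Q(S)=\omega_s|S\cap C_s|\le\sqrt{1-1/m}\;Q(C_k).$$
If $S$ has no decoy, then $Q(S)\le\sum_{x\le k}\bar\theta_x/k_0\le Q(C_k)/\alpha'$. Both bounds leave room for the error in Lemma 3, so this is an $\alpha$-oracle.

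*Completeness.* If $z_1,\dots,z_m$ form an independent set, place $(x,z_x)$ at location $x$. The revenue is
$$\sum_x\frac{\bar\theta_x^2}{k_0}\ge1+\sum_{x>k_0}\frac1{4x}\ge1+\frac14\ln\frac{m+1}{k_0+1}.$$

*Soundness.* Suppose $\operatorname{ind}(\Gamma)\le m^\zeta$. Then hidden products yield at most $m^\zeta/k_0=o(1)$. Given a placement, let $s(x)$ be the least index of a decoy class in the first $x$ locations, or $\infty$ if there is none. This function is nonincreasing. Let $s^*=\max\{x:s(x)\ge x\}$.

A customer of depth $x\le s^*$ has $s(x)\ge s^*$, so decoys yield at most $\omega_{s^*}x$. A customer of depth $x>s^*$ has $s(x)\le s^*$, so decoys yield at most $\omega_{s(x)}s(x)\le\omega_{s^*}s^*$. The revenue is thus at most
$$\omega_{s^*}\mathbb E\min\{|L|,s^*\}+o(1)\le\alpha'+o(1).$$
Comparing the two cases proves both claims. ∎

**Remark 1.** El Housni and Udwani state their bounds with the denominator $d=\lceil\log_2((j_{\max}+1)/j_{\min})\rceil$. Their dyadic decomposition starts at position $j_{\min}$. When $j_{\min}>1$, the earlier positions need one more block, and the argument gives $d+1$. Some correction is necessary: with $d=1$, the stated bound would solve the line exactly for some $\rho>1$, which Theorem 2 excludes unless P = NP. Our comparisons refer to the corrected bound.

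## 4. General Browsing Distributions

### 4.1. Main Results: Approximation Guarantee

**Algorithm (El Housni and Udwani 2023):** For each $s\in[m]$, pad $S_s^*$ to $s$ entries with blanks. Form $X_s$ by giving each location an independent uniformly random entry. Return the best of $X_1,\dots,X_m$.

**Theorem 3.** *Under Assumption 1, the expected revenue of this algorithm is at least $\alpha\,\mathrm{OPT}/\Lambda(\rho)$.*

*Proof.* Assumption 1 gives
$$R(X_s(L))\ge\sum_{i\in X_s(L)}r_i\phi(i,S_s^*).\tag{4}$$
A given $i\in S_s^*$ appears on $L$ with probability $1-(1-1/s)^{|L|}\ge K(|L|/s)$. The expected revenue ALG therefore satisfies $\mathrm{ALG}\ge R(S_s^*)F_\theta(s)$ for every $s$. By (1),
$$\alpha\,\mathrm{OPT}\le\mathrm{ALG}\sum_s\frac{\theta_s}{F_\theta(s)}\le\Lambda(\rho)\,\mathrm{ALG}.\qquad∎$$

### 4.2. Tightness of the Guarantee

**Theorem 4.** *For every $\rho>1$ and $\epsilon>0$, there is a fixed ranking model, with finitely many products and fixed prices, under which it is NP-hard to approximate Placement within $(1+\epsilon)/\Lambda(\rho)$. This holds on instances with $j_{\max}/j_{\min}\le\rho$.*

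For a fixed model, every assortment problem can be solved exactly by enumeration. Theorem 4 therefore matches Theorem 3 at $\alpha=1$.

**Theorem 5.** *Fix $\alpha\in(0,1)$ and $\epsilon>0$, and consider ranking models supplied with an $\alpha$-oracle. Unless NP $\subseteq$ BPP, no randomized polynomial-time algorithm achieves either of the following:*

1. *the ratio $(1+\epsilon)\alpha/\Lambda(\rho)$ on instances with $j_{\max}/j_{\min}\le\rho$, for a fixed $\rho>1$;*
2. *the ratio $(\kappa+\epsilon)\alpha/\ln m$ for all large $m$.*

The idea is to make each product name a location and a Label Cover label. Browsing sets are random, and a customer pays well only if the products she sees name locations of a single browsing set. We show that this can happen at scale in just two ways. Either locations hold products bearing their own names, with consistent labels, or they all draw on the names of one browsing set. The first way solves Label Cover. The second performs no better than the algorithm of Section 4.1.

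**Label Cover.** An instance is a simple bipartite graph on $(U,V)$ in which every $u\in U$ has $d$ neighbors, with a map $\pi_{uv}:\Sigma\to\Sigma$ on each edge. Its value, val, is the largest fraction of edges on which a labeling satisfies $\pi_{uv}(a_v)=a_u$.

**Fact 2.** *It is NP-hard to distinguish $\mathrm{val}=1$ from*

- *(a) $\mathrm{val}\le\epsilon$, for any fixed $\epsilon>0$, with the alphabet and all degrees bounded in terms of $\epsilon$ (Raz 1998, Feige 1998);*
- *(b) $\mathrm{val}\le(\log s)^{-2}$, where $s$ bounds the sizes of the graph and the alphabet (Dinur and Steurer 2014).*

Appendix B.2 converts the instances of Dinur and Steurer to the form above.

**Templates.** A *template* consists of a set $\mathcal C$ of colors and a set $\mathcal T$ of types. A type $\tau$ is a set of $d$ colors, with a map $\pi_{\tau,c}:\Sigma\to\Sigma$ for each of them. A Label Cover instance *fits* the template if $V$ is colored so that the neighbors of each $u$ have distinct colors and, together with their maps, form a type $\tau(u)\in\mathcal T$.

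**The gadget.** Fix a template and an $(A,\beta)$-regular profile of value $W$ on $[1,\rho]$. Let $\nu$ be an integer no smaller than any of $|\mathcal C|,|\mathcal T|,|\Sigma|,J,A,W,\ln\rho$. With $g=\lceil3/\beta\rceil$, set
$$\delta=\nu^{-g},\qquad\Delta=4\nu^4\delta^{-3},\qquad\eta=\Delta^{-g},\qquad k=\eta^{-2},\qquad B=\lceil\rho k/\eta\rceil.$$
The *sites* are the elements of $P=\mathcal C\times[B]$, in a fixed order. The *pool* $P_\tau$ consists of the $p=dB$ sites whose color belongs to $\tau$. For each level $j$, put
$$k_j=kx_j,\qquad q_j=k_j/p\le\eta,\qquad w_j=f_j/k_j,\qquad T_j=\lceil\nu^2\delta^{-3}/q_j\rceil.$$
For each $\tau$ and $j$, draw $T_j$ independent subsets of $P_\tau$, including each site independently with probability $q_j$. Call this indexed family $\mathcal L_{\tau,j}$, and let $\mathcal L$ be the union of the families.

The products are $N=P\times\Sigma$, ordered by site first. The *projection* of a product $((c,b),a)$ under $\tau$ is $\pi_{\tau,c}(a)$. For every $L\in\mathcal L_{\tau,j}$ and every product $i$ whose site is in $L$, create a demand of weight $w_j$ with target $i$. An earlier product blocks this demand if

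- its site is outside $L$, or
- it has the same site as $i$, or
- its projection under $\tau$ differs from that of $i$.

Let $X$ be any placement of products on the pool $P_\tau$. For $\sigma\in\Sigma$, let $E_\sigma$ be the set of sites $\ell\in P_\tau$ such that $X(\ell)$ has site $\ell$ and projection $\sigma$. Define
$$\mu_\tau(X)=\max_\sigma\frac{|E_\sigma|}p,\qquad \mathcal Q_\tau(X)=\sum_j\frac{\theta_j}{T_j}\sum_{L\in\mathcal L_{\tau,j}}Q(X(L)).$$

**Lemma 4.** *Fix $\beta$. With probability $1-o(1)$ as $\nu\to\infty$, the following hold.*

1. *Every set of level $j$ has size within $(1\pm\delta)k_j$, and every site lies in at most $\Delta$ sets.*
2. *For every type $\tau$ and every placement $X$ on $P_\tau$,*
$$\mathcal Q_\tau(X)\le1+\mu_\tau(X)\,W+14/\nu.$$

The proof is in Appendix B.1.

**The reduction.** Take a Label Cover instance that fits the template. The locations are $V\times[B]$. For each $u$, the coloring identifies the locations of its neighbors with the pool $P_{\tau(u)}$. A customer picks $u$ uniformly, picks level $j$ with probability $\theta_j$, and visits a uniformly random set of $\mathcal L_{\tau(u),j}$.

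**Lemma 5.** *Assume the conclusions of Lemma 4. The optimal value of $\mathbb E[Q(X(L))]$ is at least $(1-\delta)W$ if $\mathrm{val}=1$. It is always at most $1+\mathrm{val}\cdot W+14/\nu$.*

*Proof.* Given a satisfying labeling, place $((c,b),a_v)$ at $(v,b)$, where $c$ is the color of $v$. A customer who visits $L$ at level $j$ then meets $|L|$ demands of $L$. She yields at least $w_j|L|\ge(1-\delta)f_j$.

Conversely, let $X_u$ be the restriction of a placement $X$ to the pool of $u$. Label $u$ by the symbol attaining $\mu_{\tau(u)}(X_u)$. Label $v$ by the label of $X(v,b)$ for a uniformly random $b$, or arbitrarily if that location is empty. In expectation, this satisfies at least an $\mathbb E_u[\mu_{\tau(u)}(X_u)]$ fraction of the edges. Hence $\mathbb E_u[\mu_{\tau(u)}(X_u)]\le\mathrm{val}$. Now average the bound of Lemma 4 over $u$. ∎

*Proof of Theorem 4.* Choose a profile with all $x_j<\rho$ and $W\ge(1-\epsilon)\Lambda(\rho)$. Apply Fact 2(a) with soundness $\epsilon/W$. The degrees are bounded, so a constant number of colors suffices to color $V$ greedily with distinct colors in every neighborhood. Let $\mathcal T$ contain all possible types on these colors. This template does not depend on the instance.

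Take $\nu$ to be a large constant, and fix one outcome of the gadget that satisfies Lemma 4. Lemma 3 turns its demands into a fixed ranking model, and the reduction is now deterministic. For large $\nu$, we have $j_{\max}/j_{\min}\le\frac{1+\delta}{1-\delta}\max_jx_j\le\rho$. By Lemma 5, it is NP-hard to distinguish a scaled optimum of at least $(1-2\epsilon)\Lambda(\rho)$ from one of at most $1+3\epsilon$. Rescale $\epsilon$. ∎

*Proof of Theorem 5.* Start with an instance of size $s$ from Fact 2(b). Give each vertex of $V$ its own color and each vertex of $U$ its own type. We will choose $\nu\ge s$ polynomial in $s$.

For part 1, use the profile from the previous proof. For part 2, use Lemma 2 with $\rho=\nu^a$, where $a$ is a large constant. Then $m=|V|B\le\rho\,\nu^{O(1)}$, with an exponent independent of $a$. For large $a$ this gives $W\ge(1-2\epsilon)\ln m/\kappa$.

In both cases the construction has polynomial size, and $n\le\nu^{a'}$ for a constant $a'$. Since $W=O(\log s)$, the two bounds of Lemma 5 become $(1-o(1))W$ and $1+o(1)$.

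*Step 1: maximizing $Q$ under a cardinality constraint.* The probability that some $b$ sets of $\mathcal L$ share $b$ sites is at most $(|\mathcal L||P|)^b\eta^{b^2}$. This is $o(1)$ for a large constant $b$, so assume it does not happen.

Deleting all but the first product at each site cannot decrease $Q$, so consider sets $S$ with distinct sites. Call $L$ *alive* for $S$ if it contains all sites of $S$ and its type gives all products of $S$ the same projection. Appending a product $i$ at a later site increases $Q$ by the total weight of the sets alive for $S\cup\{i\}$, where a set of level $j$ has weight $w_j$. That family is determined by $i$, the last product of $S$, and the family alive for $S$.

Fewer than $b$ sets are alive once $|S|\ge b$, so at most $(n+1)^b+(|\mathcal L|+1)^b$ families occur. Dynamic programming over the size, the last product and the alive family therefore maximizes $Q$ exactly in polynomial time.

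*Step 2: introducing the factor $\alpha$.* Apply Fact 1, with $\zeta=1/a'$, to the NP statement "$\mathrm{val}=1$". Independence numbers multiply under lexicographic products, so after taking a power of polynomial size we may assume $t^\zeta\ge s$. Put $\nu=\lfloor t^\zeta\rfloor$. Then $\operatorname{ind}(\Gamma)\ge n$ if $\mathrm{val}=1$, and $\operatorname{ind}(\Gamma)\le\nu$ otherwise.

Fix $\alpha'\in(\alpha,1)$ close to $\alpha$. After the old products, add a product $(i,z)$ for each $i\in N$ and each vertex $z$ of $\Gamma$, in lexicographic order. For each old demand $(i,D,w)$ and each $z$, add a demand of weight $w/\alpha'$ with target $(i,z)$. Its blockers are

- all old products,
- all $(i',z')$ with $i'\in D$, and
- all earlier $(i',z')$ with $i'=i$, $z'=z$, or $z'$ adjacent to $z$.

Let $Q'$ be the new objective. If $S$ contains an old product, then $Q'(S)=Q(S\cap N)$. Otherwise $Q'(S)\le Q(\bar S)/\alpha'$, where $\bar S$ is the set of first coordinates of $S$. Step 1 thus gives an $\alpha'$-approximation for $Q'$. With a small enough error in Lemma 3, this is an $\alpha$-oracle.

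If $\mathrm{val}=1$, assign distinct vertices $z_i$ of an independent set to the products $i\in N$. Replacing each $i$ by $(i,z_i)$ in the placement of Lemma 5 yields at least $(1-o(1))W/\alpha'$.

Otherwise, at most $\nu$ new products are targets of met demands. Inequality (2) gives $f_h\le1/K(1/x_h)\le2x_h$, so $w_h\le2/k$. The new demands therefore yield at most $2\nu\Delta/(\alpha'k)=o(1)$, and the optimum is at most $1+o(1)$.

With probability $1-o(1)$, the reduction thus produces a valid oracle and a gap of $(1-o(1))W/\alpha'$. Both parts follow after rescaling $\epsilon$. ∎

### 4.3. Deterministic Algorithm for General Choice Models

The proof of Theorem 3 uses only the probability that a given product appears on a given set of locations. Limited independence nearly preserves such probabilities, by the inclusion–exclusion argument of Even et al. (1998).

**Theorem 6.** *Under Assumption 1, for every $\epsilon\in(0,\frac12)$ there is a deterministic $(1-\epsilon)^2\alpha/\Lambda(\rho)$-approximation that evaluates $(m/\epsilon)^{O(\log(1/\epsilon))}$ placements. If the browsing distribution is listed explicitly, the ratio $\alpha/\Lambda(\rho)$ is achieved in deterministic polynomial time.*

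*Proof.* For the second claim, apply the method of conditional expectations to the expectation of the right side of (4). Each conditional expectation has a closed form.

For the first claim, let $b=1+\ln(1/\epsilon)$. Choose an even $t=O(b)$ with $b^t/(t+1)!\le\epsilon/(1+b)$, and a prime $p=\Theta(m/\epsilon)$ with $p\ge m/\epsilon$. For each $s$, assign disjoint sets of $\lfloor p/s\rfloor$ elements of $\mathbb F_p$ to the products of $S_s^*$. A polynomial of degree less than $t$ defines a placement: location $\ell$ receives the product, if any, that owns the value of the polynomial at $\ell$. We return the best placement over all $s$ and all such polynomials.

For a uniformly random polynomial, the locations receive a given product $t$-wise independently, each with probability $q\ge(1-\epsilon)/s$. Let $x=q|L|$. If $x\le b$, the Bonferroni inequalities show that the product appears on $L$ with probability at least
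$$1-(1-q)^{|L|}-\frac{x^{t+1}}{(t+1)!}\ge K(x)-\frac{\epsilon x}{1+b}\ge(1-\epsilon)K(x),$$
where we used $K(x)\ge x/(1+x)$. If $x>b$, apply this bound to a subset of $L$ for which $b-1\le x\le b$. The probability is then at least $(1-\epsilon)^2$.

Since $K$ is concave, the probability is at least $(1-\epsilon)^2K(|L|/s)$ in both cases. The proof of Theorem 3 now applies. ∎

## 5. Conclusion

For general choice models, choosing one assortment and scattering it over the locations is optimal in the worst case among efficient algorithms, including the constant. The logarithmic loss is unavoidable even on a line, and randomization is not needed.

Several points remain open. We locate $\kappa$ in $[3.5,\,3.545)$ but do not have a closed form for it. The reduction in Theorem 5 is randomized, so assuming only P $\ne$ NP, our bound in terms of $m$ has the constant $4$ of Theorem 2 in place of $\kappa$. Finally, our hard instances use widely separated prices, and they do not determine the threshold of a particular parametric family such as MNL.

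## Appendix A. Missing Proofs from Section 2

### A.1. Proof of Lemma 1 and of the bounds in Theorem 1

We symmetrize the kernel and bound it below by a positive definite function, as is done in energy minimization (Cohn and Kumar 2007). Let $K$ be either of the two kernels. Suppose $\psi>0$ is even, integrable, log-concave and positive definite, and that
$$\psi(\ln z)\le\sqrt{K(z)K(1/z)}\qquad\text{for all }z>0.\tag{5}$$
Write $H=\int_{\mathbb R}\psi$, $\ell=\ln\rho$, $F=F_\theta$, $W=W(\theta)$, and $\langle\mu,\mu'\rangle=\iint\psi(u-v)\,d\mu(u)\,d\mu'(v)$.

Let $\mu$ be the image of $d\theta/F$ under the logarithm. It has total mass $W$. Exchanging $x$ and $s$ and applying AM–GM gives
$$W=\iint\frac{F(x)}{F(s)}K(x/s)\,\frac{d\theta(x)}{F(x)}\frac{d\theta(s)}{F(s)}\ge\langle\mu,\mu\rangle.$$

Let $\lambda$ be Lebesgue measure on $[0,\ell]$, plus an atom of mass $a=H/(2\psi(0))$ at each endpoint. Log-concavity gives $\int_u^\infty\psi\le a\psi(u)$ for $u\ge0$. Hence
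$$\int\psi(u-v)\,d\lambda(v)\ge H\qquad\text{for }u\in[0,\ell].\tag{6}$$
By Cauchy–Schwarz, $H^2W^2\le\langle\mu,\lambda\rangle^2\le W\langle\lambda,\lambda\rangle$. Therefore
$$W\le\langle\lambda,\lambda\rangle/H^2.\tag{7}$$

*The kernel $\min\{1,z\}$.* Take $\psi(u)=e^{-|u|/2}$, so that $H=4$ and $a=2$. Equality holds in (6), so $\langle\lambda,\lambda\rangle=4(\ell+4)$, and (7) proves Lemma 1. Since $1-e^{-z}\ge(1-1/e)\min\{1,z\}$, the first upper bound of Theorem 1 follows.

*The kernel $1-e^{-z}$.* Take $\psi(u)=(2\cosh u+0.56)^{-1/2}$. It is log-concave because a sum of log-convex functions is log-convex. With $y=\operatorname{sech}(u/2)$, it equals $\frac y2(1-0.36y^2)^{-1/2}$. This is a power series with nonnegative coefficients in a positive definite function, so $\psi$ is positive definite.

To check (5), we may assume $z\ge1$. The inequality $v\coth v\le1+v^2/3$ gives $1/K(1/z)\le z+\frac12+\frac1{12z}$. Also $1/K(z)=1+1/(e^z-1)$. The product of these two expressions is at most $z+1/z+0.56$ provided that
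$$z^2+\frac z2+\frac1{12}\le(e^z-1)\Big(\frac{11}{12}+0.06z\Big).$$
Using $e^z-1\ge z+z^2/2+z^3/6$ and $z\ge1$, the right side exceeds the left by at least $z(\frac13-0.482z+0.182z^2)$. This quadratic has negative discriminant, so (5) holds.

The substitution $z=2\sinh(u/2)$ and Gauss's formula for the arithmetic–geometric mean give
$$H=\int_{\mathbb R}\frac{2\,dz}{\sqrt{(z^2+4)(z^2+2.56)}}=\frac{2\pi}{\operatorname{AGM}(2,1.6)}\ge\frac{4\pi}{1.8+\sqrt{3.2}}>3.5.$$
Finally, $\langle\lambda,\lambda\rangle\le H\ell+2aH+4a^2\psi(0)=H\ell+2H^2/\psi(0)$, and $\psi(0)=5/8$. So (7) gives $W\le3.2+\ell/3.5$.

*The lower bound.* Take $d\theta=x^{-3/2}dx$ on $[1,\rho]$. Then $F(s)\le\int_0^\infty K(x/s)x^{-3/2}dx=2\sqrt{\pi/s}$, so $W\ge\ln\rho/(2\sqrt\pi)$. ∎

### A.2. Proof of Lemma 2 and existence of $\kappa$

Let $c=\limsup_{\rho\to\infty}\Lambda(\rho)/\ln\rho$, which is finite and positive by A.1. Fix a large $\gamma$. Choose $\rho_0$ and a finitely supported $\theta$ on $[1,\rho_0]$ such that $W(\theta)\ge(1-\epsilon/2)\,c\ln a$, where $a=\gamma^2\rho_0$.

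Put $f=1/F_\theta$ and $\bar x=\int x\,d\theta$. The function $f(s)$ is nondecreasing, and $f(s)/s$ is nonincreasing. Since $K(z)\ge\frac12\min\{1,z\}$, we have $f(1)\le2$ and $f(\rho_0)\bar x/\rho_0\le2$. Let $b=\gamma f(\rho_0)/f(1)$, so that $\gamma\le b\le a/\gamma$.

Make $T=\lfloor\ln\rho/\ln a\rfloor$ copies of $\theta$, indexed by $t=0,\dots,T-1$. In copy $t$, the atom $x$ has size $a^tx$, mass $b^{-t}\theta(x)$ and value $b^tf(x)$. Each copy contributes $W(\theta)$ to the total value.

Consider the left side of (2) for a level in copy $t$.

- Copy $t$ contributes exactly $1$.
- Copy $t+r$, for $r\ge1$, contributes at most $b^{-r}f(\rho_0)\le2\gamma^{-r}$, because $K\le1$.
- Copy $t-r$, for $r\ge1$, contributes at most $(b/a)^rf(1)\bar x\le2\gamma^{-r}$, because $K(z)\le z$.

The sum is at most $1+4/(\gamma-1)$. Divide all values by this number. Then normalize the masses to sum to one, and rescale the values by the inverse factor. For large $\gamma$ and $\rho$, the result is a profile on $[1,\rho]$ of value at least $(1-\epsilon)c\ln\rho$. Hence $\liminf\Lambda(\rho)/\ln\rho\ge c$, so the limit exists and $\kappa=1/c$.

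For regularity, take levels $j$ and $h$ whose copies are $r\ge0$ apart. The monotonicity properties of $f$ and the bounds on $b$ give $f_h\min\{1,x_j/x_h\}\le\rho_0\gamma^{-r}f_j$. The larger of the two sizes is at most $a^{r+1}$ times the smaller. Thus (3) holds with $A=\gamma\rho_0$ and $\beta=\ln\gamma/\ln a$. ∎

## Appendix B. Missing Proofs from Section 4

### B.1. Proof of Lemma 4

Let $M=|\mathcal L|$. Sets in $\mathcal L$ are distinguished by their indices. For large $\nu$, the numbers $\ln M$, $\ln|P|$ and $\ln(n+1)$ are $O(\nu)$. Moreover,
$$\eta\le\delta/2,\qquad \min\{\delta^2k,\ \eta k\}\ge\nu^2,\qquad\max\{\delta^\beta,\ \Delta\eta^\beta\}\le\nu^{-3}.$$
We use the following Chernoff bound. If a sum of independent indicators has mean at most $k'$ and $0<t\le1$, then it deviates from its mean by $tk'$ in a given direction with probability at most $e^{-t^2k'/3}$.

**Step 1: sizes, degrees and intersections.** A site lies in at most $\Delta/2$ sets in expectation. A set of level $j$ has expected size $k_j$, and its expected intersection with any other set is at most $\eta k_j$. By Chernoff and union bounds, with probability $1-o(1)$, part 1 of the lemma holds and
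$$|L\cap L'|\le2\eta k_j\qquad\text{for all $L$ of level $j$ and all }L'\ne L.\tag{8}$$

**Step 2: typical sets.** Fix $\tau$, a level $j$, and a placement $X$ on $P_\tau$. Write $\mu=\mu_\tau(X)$. Let $Y(\ell)$ be the site of the product $X(\ell)$, undefined if $\ell$ is empty.

Let $\operatorname{pre}(L',L)$ be the length of the longest initial segment of the ordered set $Y(L)$ that is contained in $L'$. Let $Q_{L'}$ be the part of $Q$ that comes from demands of $L'$. The met demands of $L'$ have targets with distinct sites in this segment and a common projection. So if $L'$ has level $h$,
$$Q_{L'}(X(L))\le w_h\operatorname{pre}(L',L).\tag{9}$$

Let $I(L')$ be the longest initial segment of $P$ such that $|Y^{-1}(I(L')\setminus L')|\le\delta p$. Define
$$c_j(L')=\sum_{y\in I(L')\cap L'}\Big(1-(1-q_j)^{|Y^{-1}(y)|}\Big),$$
which is at most $k_j$. Call $L\in\mathcal L_{\tau,j}$ *typical* if

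- (a) $\operatorname{pre}(L',L)\le c_j(L')+\delta k_j$ for every $L'\ne L$ in $\mathcal L$, and
- (b) $Q_L(X(L))\le(\mu+5\delta)f_j$.

Put $e_j=e^{-\delta^2k_j/3}$.

*Given $L'$, condition (a) fails for $L'$ with probability at most $2e_j$.* Suppose $I(L')\ne P$, and let $y$ be the next site. More than $\delta p$ sites are mapped into $(I(L')\cup\{y\})\setminus L'$. The set $L$ contains one of them, except with probability $e^{-\delta k_j}\le e_j$. When it does, and also when $I(L')=P$, we have
$$\operatorname{pre}(L',L)\le|Y(L)\cap I(L')\cap L'|.$$
The fibers of $Y$ are disjoint, so the right side is a sum of independent indicators with mean $c_j(L')$. The Chernoff bound applies.

*Condition (b) fails with probability at most $(\nu+3)e_j$.* Let $\xi_y$ indicate that $y\in L$ and that $L$ intersects $Y^{-1}(y)\setminus\{y\}$. The target of a met demand of $L$ is placed either at its own site or at another site. Hence
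$$Q_L(X(L))/w_j\le\max_\sigma|L\cap E_\sigma|+\sum_y\xi_y.$$
The first term is at most $(\mu+\delta)k_j$, except with probability $\nu e_j$. The second has mean at most $q_j^2p\le\delta k_j$.

A graph in which each vertex selects at most one neighbor is 3-colorable. Apply this to the edges $\{y,Y(y)\}$ with $Y(y)\ne y$. Within a color class the sets $\{y\}\cup Y^{-1}(y)$ are disjoint, so the $\xi_y$ are independent. Thus $\sum_y\xi_y\le4\delta k_j$, except with probability $3e_j$.

**Step 3: for every placement, almost all sets are typical.** Suppose more than $\delta T_j$ sets of $\mathcal L_{\tau,j}$ are atypical. Let each of them select a *witness* $L'\ne L$ that violates (a), or an arbitrary $L'\ne L$ if only (b) fails. By 3-colorability, there is a family of $s=\lceil\delta T_j/3\rceil$ atypical sets whose witnesses all lie outside the family.

There are at most $M^{2s}$ choices for the indices of such a family and its witnesses. Fix one choice, and condition on all sets outside the family. The $s$ failure events are then independent. Since $k_jT_j\ge\nu^2\delta^{-3}p$, the probability of more than $\delta T_j$ atypical sets is at most
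$$\big(M^2(\nu+5)e_j\big)^s\le e^{-\delta^2k_js/4}\le e^{-\nu^2p/12}.$$
There are at most $\nu^2(n+1)^p=e^{O(\nu p)}$ triples $(\tau,j,X)$. So with probability $1-o(1)$, every triple has at most $\delta T_j$ atypical sets. Assume this and the conclusions of Step 1. The rest of the proof is deterministic.

**Step 4: one set accounts for almost all revenue from a customer.** Put $\varepsilon=A\nu^{-3}$. Regularity implies
$$w_hs\le2At^\beta f_j\quad\text{whenever}\quad0\le s\le2\min\{k_j,k_h\}\ \text{ and }\ s\le t\max\{k_j,k_h\}.\tag{10}$$
Indeed, let $r=\min\{k_j,k_h\}/\max\{k_j,k_h\}$. Inequality (3) says that $w_h\min\{k_j,k_h\}\le Ar^\beta f_j$, while $s/\min\{k_j,k_h\}\le\min\{2,t/r\}\le2(t/r)^\beta$.

Fix $\tau$, $X$ and $L\in\mathcal L_{\tau,j}$. For $L'$ of level $h$, we always have $\operatorname{pre}(L',L)\le2\min\{k_j,k_h\}$. At most $\Delta$ sets $L'$ have $\operatorname{pre}(L',L)>0$, because each must contain the first site of $Y(L)$.

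Let $L^\circ$ maximize $\operatorname{pre}(\cdot,L)$. Any other $L'$, of level $h$, has $\operatorname{pre}(L',L)\le|L'\cap L^\circ|\le2\eta k_h$ by (8). Using (9), (10) and (3), we obtain
$$Q(X(L))\le Q_{L^\circ}(X(L))+4\varepsilon f_j,\qquad Q_{L^\circ}(X(L))\le2Af_j.\tag{11}$$

**Step 5: identifying that set.** Let $L^*\in\mathcal L$ have the longest segment $I(L^*)$, and let $h^*$ be its level. This choice depends on $\tau$ and $X$, but not on $j$ or $L$. For typical $L$ there are three cases.

*Case 1: $L^\circ=L$.* By (b), $Q_{L^\circ}(X(L))\le(\mu+5\varepsilon)f_j$.

*Case 2: $L^\circ\notin\{L,L^*\}$.* Let $h$ be the level of $L^\circ$. Since $I(L^\circ)\subseteq I(L^*)$,
$$I(L^\circ)\cap L^\circ\subseteq(L^\circ\cap L^*)\cup(I(L^*)\setminus L^*).$$
Hence $c_j(L^\circ)\le2\eta k_h+\delta k_j$. By (a), $\operatorname{pre}(L^\circ,L)\le4\delta\max\{k_j,k_h\}$. Then (9) and (10) give $Q_{L^\circ}(X(L))\le8\varepsilon f_j$.

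*Case 3: $L^\circ=L^*\ne L$.* The sum defining $c_j(L^*)$ has at most $z=(1+\delta)k_{h^*}$ terms, and the fibers have total size at most $p$. By concavity,
$$c_j(L^*)\le z\big(1-(1-q_j)^{p/z}\big)\le(1+\delta)k_{h^*}K(x_j/x_{h^*}).$$
The second inequality uses $1-q_j\ge e^{-q_j/(1-q_j)}$ and $(1-q_j)(1+\delta)\ge1$. By (a), $\operatorname{pre}(L^*,L)$ exceeds $k_{h^*}K(x_j/x_{h^*})$ by at most $2\delta\max\{k_j,k_{h^*}\}$. Applying (10) to the excess gives
$$Q_{L^\circ}(X(L))\le f_{h^*}K(x_j/x_{h^*})+4\varepsilon f_j.$$

Combining the three cases with (11), every typical $L$ satisfies
$$Q(X(L))\le f_{h^*}K(x_j/x_{h^*})+(\mu+12\varepsilon)f_j.$$
By (11) and Step 3, atypical sets add at most $2A\delta f_j\le2\varepsilon f_j$ to the average at level $j$. Summing over levels and using (2),
$$\mathcal Q_\tau(X)\le1+(\mu+14\varepsilon)W\le1+\mu W+14/\nu.\qquad∎$$

### B.2. The form of Fact 2(b)

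Dinur and Steurer (2014) prove that, for every constant $c$, it is NP-hard to distinguish value $1$ from value at most $(\log s)^{-c}$ for projection games whose size and alphabet are at most $s$. We take $c=5$. Their games may be irregular, and may have weights, parallel edges and partial projections. Round the weights and replace them by edge multiplicities.

Take a prime $d$ of polynomial size that is at least $s$ and at least the number of edges. Make $d$ copies of each vertex of $V$, indexed by $\mathbb F_d$. List the edges at $u$ cyclically as $e_{u,t}$, for $t\in\mathbb F_d$. For each $y,z\in\mathbb F_d$, create $\deg(u)$ vertices $(u,y,z)$. For every $i\in\mathbb F_d$, join each of them to copy $i$ of the other endpoint of $e_{u,y+iz}$, using the projection of that edge. Send undefined projections to a new symbol reserved for $i$.

The new graph is simple, has degree $d$ on the $U$ side, and preserves value $1$. For $i\ne i'$ and random $y,z$, the edges $e_{u,y+iz}$ and $e_{u,y+i'z}$ are independent. Each equals a given edge at $u$ with probability at most $2/\deg(u)$. Labeling $u$ by the projection along one of two independent edges shows that the two projections agree with probability at most four times the old value. By Cauchy–Schwarz, the new value is at most $(4\,\mathrm{val}+1/d)^{1/2}=O((\log s)^{-5/2})$. The new size is polynomial in $s$, so Fact 2(b) follows. ∎
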